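\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\III}{\mathrm{III}}
\newcommand{\jet}{\mathbf{j}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{MINIMAL EINSTEIN SUBMANIFOLDS WITH A CLOSED TOTALLY GEODESIC HYPERSURFACE}
\author{Claude}
\date{Autonomous unpublished manuscript}

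\begin{document}
\maketitle

\begin{abstract}
\noindent
We prove Di Scala's conjecture and its spherical and hyperbolic analogues, in every codimension, for negative Einstein manifolds that contain a closed totally geodesic Einstein hypersurface. In particular, no closed arithmetic hyperbolic manifold of even dimension is a minimal submanifold of a sphere or of a flat torus. The same method shows that linearly independent nonconstant eigenfunctions on any closed hyperbolic surface are algebraically independent.
\end{abstract}

\section{Introduction and statement of the main results}

Let $f:(M^n,g)\to\Q^N_c$ be an isometric immersion into the simply connected space form of curvature $c$, with second fundamental form $\alpha$ and mean curvature vector $H$. Its third fundamental form $\III(X,Y)=\sum_i\langle\alpha(X,e_i),\alpha(Y,e_i)\rangle$ is, for $c=0$, the metric induced by the Gauss map. One says that the Gauss map is \emph{homothetic} when $\III$ is a constant multiple of $g$. The Gauss equation reads
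\begin{equation}\label{gauss}
\III=(n-1)c\,g+n\langle\alpha,H\rangle-\Ric ,
\end{equation}
so the minimal immersions with this property are the minimal immersions of Einstein manifolds. De Freitas \cite{F} classified the immersions with homothetic Gauss map in codimension two. In higher codimension, spheres contain many minimal Einstein submanifolds of nonnegative scalar curvature, and the basic question concerns the other sign:

\medskip
\emph{Can an Einstein manifold of negative scalar curvature be minimally immersed in a space form without being totally geodesic?}
\medskip

A negative answer for $c=0$ is Di Scala's conjecture \cite{DS}; the version for $c<0$ is pointed out in \cite{F}. For surfaces the answer is negative, by Calabi \cite{Ca} and Chern--Osserman \cite{CO} when $c=0$ and by Bryant \cite{Br} in general. For $n\ge3$, Di Scala's conjecture is known for K\"ahler metrics \cite{DS}, for flat normal bundle \cite{No} and in codimension two \cite{Ma}. For constant negative curvature, Moore \cite{Mo} settled codimension at most $n-1$, and Ivey--Landsberg \cite{IL} replaced the codimension by the rank of $\alpha$. In infinite codimension there are examples; see \cite{IL,CLS}. We know of no earlier result excluding minimal immersions of a given closed hyperbolic manifold of dimension $n\ge3$ into spheres of all dimensions.

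Our first theorem has no hypothesis on the codimension or on the normal bundle. The assumption is intrinsic.

\begin{theorem}\label{main}
Let $M^n$, $n\ge2$, be a connected Riemannian manifold with $\Ric=-(n-1)g$, not necessarily complete. Suppose that $M^n$ contains a closed immersed totally geodesic hypersurface whose induced metric is Einstein. Then:
\begin{itemize}
\item[(i)] $M^n$ has no minimal isometric immersion into any Riemannian manifold of constant curvature $c\ge0$.
\item[(ii)] Every minimal isometric immersion of $M^n$ into $\Q_c^N$ with $c<0$ is totally geodesic.
\end{itemize}
\end{theorem}

If $M^n$ is \emph{hyperbolic}, that is, of constant curvature $-1$, the Einstein condition on the hypersurface is automatic. Closed immersed totally geodesic hypersurfaces exist in every closed arithmetic hyperbolic manifold defined by a quadratic form. This includes all closed arithmetic hyperbolic manifolds of even dimension \cite[Chapter 6]{WM}. They also exist in the closed manifolds commensurable with reflection orbifolds and in the closed nonarithmetic manifolds of Gromov and Piatetski-Shapiro \cite{GPS}.

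Recall that an \emph{eigenmap} is a map into a sphere whose coordinates are eigenfunctions with a common positive eigenvalue. An immersion of a closed manifold into $\R^N$ has \emph{finite type} if its coordinates are finite sums of eigenfunctions \cite{Ch}.

\begin{corollary}\label{cor}
A closed hyperbolic manifold containing a closed immersed totally geodesic hypersurface admits none of the following:
\begin{itemize}
\item[(a)] a minimal isometric immersion into a sphere or a flat torus;
\item[(b)] an isometric immersion into $\R^N$ with homothetic and harmonic Gauss map;
\item[(c)] an eigenmap;
\item[(d)] an isometric immersion of finite type into $\R^N$.
\end{itemize}
\end{corollary}

A metric that is critical for a positive Laplace eigenvalue among the conformal metrics of the same volume carries an eigenmap \cite{EI}. Hence these hyperbolic metrics are critical for no such eigenvalue.

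A minimal immersion into a sphere is a quadratic relation among eigenfunctions. Our second theorem excludes relations of every degree. We write the eigenvalue equation as $\Delta u+\lambda u=0$.

\begin{theorem}\label{indep}
Let $M^n$ be a complete connected hyperbolic manifold of finite volume containing a closed immersed totally geodesic hypersurface. Then linearly independent eigenfunctions on $M^n$ with eigenvalues $\lambda>n(n-2)/4$ are algebraically independent over $\C$.
\end{theorem}

For $n=2$ the hypersurface is a closed geodesic, and one always exists. Thus on \emph{every} closed hyperbolic surface, a basis of the nonconstant eigenfunctions freely generates a polynomial algebra. For generic Riemannian metrics, linear independence of the monomials in eigenfunctions was obtained in \cite{FHL}.

The proofs rest on one observation. Near the hypersurface, an eigenfunction is a sum of modes indexed by the spectrum of the hypersurface. In the imaginary normal direction these modes oscillate, and their sum is almost periodic because that spectrum is discrete. We deduce that the phases of the modes can be shifted without destroying any polynomial identity. This carries the identity to the ideal boundary, where it fails. The continuation of eigenfunctions to the complex domain is in the spirit of Bernstein--Reznikov \cite{BR}. The separation of a polynomial identity by frequencies goes back to Ostrowski's work on Dirichlet series \cite{Os}.

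We do not settle the question above in general. The closed hypersurface is essential to the argument, and the purely local problem is left open even for $\Hy^3$; see Remark \ref{limits}.

\section{Minimal Einstein submanifolds near a hypersurface}

In this section we turn a minimal immersion into a polynomial relation for a solution of a linear equation. Given a closed connected Riemannian manifold $(\Sigma^{n-1},h)$ and $0<\delta\le\infty$, we call
\[
C_\delta=(-\delta,\delta)\times\Sigma,\qquad g=dr^2+\cosh^2r\;h,
\]
a \emph{collar}. Its Laplacian is $\partial_r^2+(n-1)\tanh r\,\partial_r+\sech^2r\,\Delta_\Sigma$. The first lemma is standard.

\begin{lemma}\label{collar}
If $M^n$ is as in Theorem \ref{main}, there is a local isometry from a collar into $M^n$.
\end{lemma}

\begin{proof}
Let $\Sigma$ be a component of the hypersurface. After passing to a double cover we may assume that it is two-sided. The normal exponential map pulls the metric back to $dr^2+h_r$, with $h_0=h$ and $h_0'=0$. By the Gauss equation, $h$ has scalar curvature $-(n-1)(n-2)$, so $\Ric_h=-(n-2)h$. The tangential Einstein equations are
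\[
h_r''=2\Ric_{h_r}+2(n-1)h_r+h_r'h_r^{-1}h_r'-\tfrac12\tr(h_r^{-1}h_r')\,h_r' .
\]
They determine the Taylor series of $h_r$ at $r=0$, and $\cosh^2r\;h$ satisfies them. Einstein metrics are real analytic \cite{DK}, and hence so are their totally geodesic submanifolds. Thus $h_r$ is analytic in $r$ and equals $\cosh^2r\;h$.
\end{proof}

Vector bundles over $\Sigma$ are always pulled back to $C_\delta$, and $d^\Sigma$ denotes the differential along $\Sigma$.

\begin{proposition}\label{reduce}
Let $f$ be a minimal isometric immersion of $C_\delta$ into a manifold of constant curvature $c$, assumed to be $\Q^N_c$ if $c<0$. Then there are a flat Euclidean vector bundle $E\to\Sigma$ and a section $u$ of $E$ over $C_\delta$ such that $\Delta u+nc\,u=0$ and:
\begin{itemize}
\item[(a)] if $c>0$, then $|u|^2=1/c$;
\item[(b)] if $c=0$, then $|\partial_ru|^2+\sech^2r\,|d^\Sigma u+\omega|_h^2=n$ for some $E$-valued $1$-form $\omega$ on $\Sigma$;
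\item[(c)] if $c<0$, then $E$ is trivial and $B(u,u)=1/c$ for a constant symmetric bilinear form $B$.
\end{itemize}
\end{proposition}

\begin{proof}
The developing map of the target lifts $f$ to a minimal isometric immersion $\tilde f$ of the universal cover of $C_\delta$ into $\Q_c^N$, equivariant under $\pi_1(\Sigma)$. View $\Q_c^N$ as $\R^N$ or as the usual quadric in Euclidean or Lorentz space. Takahashi's formula \cite{Ta} gives $\Delta\tilde f+nc\,\tilde f=0$. This proves (a), with $E$ the bundle defined by the holonomy, and (c), with $B$ the Lorentz form.

If $c=0$, let $E$ be defined by the linear part of the holonomy. The differential of $\tilde f(0,\cdot)$ is a closed $E$-valued $1$-form on $\Sigma$. By the Hodge theorem it equals $\omega+d^\Sigma u_0$, with $\omega$ harmonic and $u_0$ a section of $E$. The map $f_0=\tilde f(0,\cdot)-u_0$ is harmonic and has the same equivariance as $\tilde f$. It remains harmonic when extended independently of $r$. So $u=\tilde f-f_0$ is a harmonic section of $E$, and (b) is the identity $|d\tilde f|^2=n$.
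\end{proof}

\section{The spectral decomposition}

Fix $(\Sigma,h)$, a flat Euclidean bundle $E$, which we complexify, and $\lambda\in\R$. Let $\mathcal S(\lambda)$ be the space of germs along $\{r=0\}$ of sections with $\Delta u+\lambda u=0$. We use the coordinate $\theta=\arctan(\sinh r)$, for which $\sech r=\cos\theta$ and $\partial_r=\cos\theta\,\partial_\theta$. Put
\[
w=\frac{n-2}{2},\qquad m=w(w+1)-\lambda .
\]

Let $\varphi_j$ be an orthonormal basis of eigensections of $E$ on $\Sigma$, with eigenvalues $\mu_j\ge0$. By elliptic estimates, each $C^k$ norm of $\varphi_j$ grows at most polynomially in $\mu_j$. By Weyl's law, so does the counting function of the $\mu_j$. We use these two facts without mention when summing series whose coefficients decay exponentially in $\sqrt{\mu_j}$.

For $u=\sum_ja_j(\theta)\varphi_j$, the eigenvalue equation becomes
\begin{equation}\label{radial}
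\cos^2\theta\,\big(a_j''+(n-2)\tan\theta\,a_j'-\mu_ja_j\big)+\lambda a_j=0 .
\end{equation}
Writing $a_j=\cos^w\theta\;v_j$, we find that $v_j$ solves
\begin{equation}\label{pt}
v''=(\nu^2+m\sec^2\theta)\,v,\qquad \nu^2=\mu_j-w^2 .
\end{equation}
The solutions of \eqref{pt} are holomorphic on the simply connected domain $\{|\re\theta|<\pi/2\}\cup\{\im\theta>0\}$. We call the index $j$ \emph{oscillatory} if $\mu_j>w^2$, and then set $\nu_j=\sqrt{\mu_j-w^2}>0$. The finitely many other indices are \emph{exceptional}.

For real $\nu\ne0$ and $\im\theta>0$, equation \eqref{pt} has the solution
\[
J_\nu(\theta)=e^{\nu\theta}F_\nu(q),\qquad q=e^{2i\theta},\qquad F_\nu(q)=\sum_{k\ge0}\gamma_k(\nu)q^k,\quad\gamma_0=1 .
\]
Indeed, $\sec^2\theta=4\sum_{l\ge1}(-1)^{l-1}lq^l$, so the coefficients are determined by
\[
ik(\nu+ik)\gamma_k=m\sum_{l=1}^k(-1)^{l-1}l\,\gamma_{k-l}.
\]
This gives $|\gamma_k|\le\frac{|m|}{k}\sum_{l<k}|\gamma_l|$, and therefore
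\begin{equation}\label{gang}
|\gamma_k(\nu)|\le\prod_{l=1}^k\Big(1+\frac{|m|}{l}\Big)\le C(1+k)^{|m|}
\end{equation}
uniformly in $\nu$. This is an instance of Gangolli's estimate for the Harish-Chandra series \cite{Ga}. For oscillatory $j$ we write
\[
v_j=b_j^+J_{\nu_j}+b_j^-J_{-\nu_j}.
\]

\begin{lemma}\label{germs}
A sequence of solutions $v_j$ of \eqref{pt} comes from an element $u\in\mathcal S(\lambda)$ if and only if $|b_j^\pm|\le Ce^{-\epsilon\nu_j}$ for some $C,\epsilon>0$. In that case the series for $u$ and for its derivatives converge locally uniformly on $\{|\re\theta|<\epsilon'\}\times\Sigma$ for some $\epsilon'>0$.
\end{lemma}

\begin{proof}
It suffices to consider $\nu\ge1$. For a solution $v$, the functions $\eta_\pm=v'/\nu\pm v$ satisfy
\[
\eta_\pm'=\pm\nu\,\eta_\pm+\frac{m\sec^2\theta}{2\nu}(\eta_+-\eta_-).
\]
Set $\|v\|_\theta=|\eta_+(\theta)|+|\eta_-(\theta)|$. Along the imaginary axis, the first term only rotates $\eta_\pm$, while $\sec^2(i\tau)=\sech^2\tau$ is integrable. Apply Gronwall's inequality along that axis and then along horizontal segments. We obtain, with $C$ independent of $\nu$,
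\begin{equation}\label{gron}
C^{-1}\|v\|_0\le\|v\|_{i\tau}\le C\|v\|_0,\qquad
\|v\|_\theta\le Ce^{\nu|\re\theta|}\|v\|_0\quad(|\re\theta|\le\pi/4).
\end{equation}
Letting $\tau\to+\infty$ shows that $|b^+_j|+|b_j^-|$ and $\|v_j\|_0$ are uniformly comparable. With \eqref{gron}, this proves the sufficiency of the condition and the convergence statement.

Conversely, let $u$ be defined for $|\theta|\le\theta_0$. The numbers $v_j(\pm\theta_0)$ are then bounded. For large $\nu$ we have $\nu^2+m\sec^2\theta\ge\nu^2/4$ on $[-\theta_0,\theta_0]$. Compare the even and odd parts of $v=v_j$ with the solutions of $v''=\nu^2v/4$. This gives
\begin{align*}
|v(\theta_0)+v(-\theta_0)|&\ge2|v(0)|\cosh(\nu\theta_0/2),\\
|v(\theta_0)-v(-\theta_0)|&\ge4\nu^{-1}|v'(0)|\sinh(\nu\theta_0/2).
\end{align*}
Hence $\|v_j\|_0$ decays exponentially in $\nu_j$.
\end{proof}

For $s\in\R$, let $T_s$ multiply $b_j^\pm$ by $e^{\pm i\nu_js}$ and leave the exceptional modes unchanged. By Lemma \ref{germs}, this is a one-parameter group of linear maps of $\mathcal S(\lambda)$.

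We now treat the phases as an independent variable. For $s\in\R$ and $\im\theta>0$, define
\begin{equation}\label{V}
V(s,\theta)=\cos^w\theta\,\Big(\sum_{j\text{ exc.}}v_j(\theta)\varphi_j+\sum_{j\text{ osc.}}\sum_\pm b_j^\pm e^{\pm i\nu_js}F_{\pm\nu_j}(q)\,\varphi_j\Big).
\end{equation}
By \eqref{gang}, this series converges on the \emph{whole} upper half-plane, however thin the collar on which $u$ was given. Moreover,
\begin{equation}\label{diag}
(T_su)(i\tau)=V(\tau+s,i\tau)\qquad(\tau>0).
\end{equation}

Fix a point $y\in\Sigma$. Along the geodesic normal to $\Sigma$ at $y$, we record the $1$-jet of $u$ and the function $\sech r$ in the vector
\[
\jet u=\big(\cos\theta,\ u,\ \cos\theta\,\partial_\theta u,\ \cos\theta\,d^\Sigma u\big)\in\C\oplus E_y\oplus E_y\oplus(T_y^*\Sigma\otimes E_y).
\]
Define $\jet V$ by the same formula, with $\partial_\theta$ replaced by $\partial_\theta-i\partial_s$. Then \eqref{diag} also holds for the jets. We use the same notation for a tuple $u=(u^1,\dots,u^K)$ with $u^i\in\mathcal S(\lambda_i)$. A \emph{relation} for $u$ is a complex polynomial $P$ such that $P(\jet u)=0$ for all real $\theta$ near $0$.

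\begin{lemma}\label{shift}
If $P$ is a relation for $u$, then $P(\jet V(s,\theta))=0$ for all $s\in\R$ and $\im\theta>0$. In particular, $P$ is a relation for every $T_su$.
\end{lemma}

\begin{proof}
Let $\mathcal R$ be the algebra of finite sums of functions
\[
\theta^le^{i\rho\theta}\sum_{k\ge0}p_k(s)q^k,
\]
where $l\ge0$ is an integer, $\rho$ is real, and the $p_k$ are Bohr almost periodic functions with $\limsup\|p_k\|_\infty^{1/k}\le1$.

Every component of $\jet V$ belongs to $\mathcal R$. For the oscillatory part of \eqref{V}, this follows from \eqref{gang} and Lemma \ref{germs}. For an exceptional index, \eqref{pt} has a regular singular point at $q=0$, with real exponents $\pm\frac12\sqrt{w^2-\mu_j}$, and no other singular point in $|q|<1$. So $v_j\in\mathcal R$ by the method of Frobenius. Finally, $\cos^w\theta=2^{-w}e^{-iw\theta}(1+q)^w$, and $\mathcal R$ is stable under $\partial_\theta$.

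Thus $R=P(\jet V)$ belongs to $\mathcal R$. By Lemma \ref{germs}, the identity $P(\jet u)=0$ continues analytically to the imaginary axis. Hence $R(\tau,i\tau)=0$ for all $\tau>0$. Collecting terms, write
\[
R(s,i\tau)=\sum_{\rho,l}p_{\rho,l}(s)\,\tau^le^{-\rho\tau}.
\]
Here $l$ takes finitely many values, $\rho$ runs through finitely many sets $\rho_0+\{0,2,4,\dots\}$, and each $p_{\rho,l}$ is almost periodic. Suppose that some $p_{\rho,l}$ is nonzero. Choose the least such $\rho$, and for it the greatest such $l$. Then
\[
R(s,i\tau)=\tau^le^{-\rho\tau}\big(p_{\rho,l}(s)+o(1)\big)\qquad(\tau\to+\infty),
\]
uniformly in $s$. Taking $s=\tau$ gives $p_{\rho,l}(\tau)\to0$. This is impossible for a nonzero almost periodic function.

So $R(s,i\tau)=0$ for all $s$ and all $\tau>0$. Since $R$ is holomorphic in $\theta$, it vanishes identically. The last assertion follows from \eqref{diag} and analytic continuation in the strip of Lemma \ref{germs}.
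\end{proof}

The ideal boundary of the collar corresponds to $\theta=\pm\pi/2$. Lemma \ref{shift} allows us to approach it from the upper half-plane.

\begin{proposition}\label{key}
Let $y\in\Sigma$.
\begin{itemize}
\item[(i)] Let $u=(u^1,\dots,u^K)$, with $u^i\in\mathcal S(\lambda_i)$ and $\lambda_i\ge0$. Let $P$ be a relation for $u$ in which the $u^i$ with $\lambda_i=0$ occur only through their derivatives. Then $P(0)=0$.
\item[(ii)] Let $u\in\mathcal S(\lambda)$ with $-n<\lambda<0$, and let $B$ be a symmetric bilinear form on $E_y$. Then $B(u,u)$ is not a nonzero constant along the normal geodesic through $y$.
\end{itemize}
\end{proposition}

\begin{proof}
For $u\in\mathcal S(\lambda)$ and $x>0$, put $U(x)=V(x,\frac\pi2+ix)=\sum_jU_j(x)\varphi_j$. At $\theta=\frac\pi2+ix$ we have $\cos\theta=-i\sinh x$ and
\[
e^{\pm i\nu x}F_{\pm\nu}(q)=e^{\mp\pi\nu/2}J_{\pm\nu}(\theta).
\]
So each $U_j$ is the restriction of a solution of \eqref{radial} to this vertical line. With primes now denoting $d/dx$, this means that
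\begin{equation}\label{vert}
U_j''-(n-2)\coth x\;U_j'+\Big(\mu_j+\frac{\lambda}{\sinh^2x}\Big)U_j=0 .
\end{equation}
By \eqref{gang} and Lemma \ref{germs}, $U_j(1)$ and $U_j'(1)$ decay exponentially in $\nu_j$. Also,
\begin{equation}\label{jetU}
\jet V\big(x,\tfrac\pi2+ix\big)=\big(-i\sinh x,\ U,\ -\sinh x\;U',\ -i\sinh x\;d^\Sigma U\big).
\end{equation}

(i) Let $\lambda\ge0$, and consider
\[
e_j(x)=\sinh^2x\,|U_j'|^2+(\mu_j\sinh^2x+\lambda)\,|U_j|^2 .
\]
By \eqref{vert},
\[
e_j'=2\sinh x\cosh x\,\big((n-1)|U_j'|^2+\mu_j|U_j|^2\big)\ge0 .
\]
Hence $e_j(x)\le e_j(1)$ for $0<x\le1$.

The indicial equation of \eqref{vert} at $x=0$ is
\begin{equation}\label{ind}
z(n-1-z)=\lambda .
\end{equation}
If $\lambda>0$, both roots have positive real part, so $U_j$ and $xU_j'$ tend to $0$. If $\lambda=0$, the roots are $0$ and $n-1$, so $U_j$ is bounded and $xU_j'$ tends to $0$. In both cases $e_j(x)\to0$ as $x\to0$.

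By dominated convergence, $\sinh x\,U'$ and $\sinh x\,d^\Sigma U$ tend to $0$ at $y$. For the latter, note that $d^\Sigma\varphi_j=0$ when $\mu_j=0$. If $\lambda>0$, then $U$ itself also tends to $0$. Apply this to each $u^i$. By Lemma \ref{shift}, $P$ vanishes on the vector \eqref{jetU}, and every entry on which $P$ depends tends to $0$. Thus $P(0)=0$.

(ii) Write $\lambda=-t(t+n-1)$ with $0<t<1$, and put $W=\sinh^tx\;U=\sum_jW_j\varphi_j$. Equation \eqref{vert} becomes
\[
W_j''-\kappa\coth x\;W_j'+\hat\mu_jW_j=0,\qquad \kappa=n-2+2t,\quad\hat\mu_j=\mu_j+t(t+n-2)>0 .
\]
The function $|W_j'|^2+\hat\mu_j|W_j|^2$ is nondecreasing. So $|W_j|\le C_j$ on $(0,1]$, with $C_j$ decaying exponentially in $\nu_j$. Integrating
\[
(\sinh^{-\kappa}x\;W_j')'=-\hat\mu_j\sinh^{-\kappa}x\;W_j
\]
from $x$ to $1$ gives $|W_j'(x)|\le C_j'\,x^{\min(\kappa,1)}(1+|\log x|)$, where $C_j'$ also decays exponentially. Since $\min(\kappa,1)>2t-1$, it follows that $W$ is bounded and $W'=o(x^{2t-1})$ at $y$.

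If $B(u,u)=b\ne0$, then Lemma \ref{shift} gives $B(W,W)=b\sinh^{2t}x$. The derivative of the left side is $o(x^{2t-1})$, whereas that of the right side is asymptotic to $2tb\,x^{2t-1}$. This is a contradiction.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{indep}}

The first theorem and its corollary follow from Proposition \ref{key}. The second needs one more ingredient, namely the interaction of the group $T_s$ with the reflection of the collar.

\begin{proof}[Proof of Theorem \ref{main}]
Let $f$ be a minimal isometric immersion as in (i) or (ii). Compose it with the local isometry of Lemma \ref{collar}, and let $u$ be given by Proposition \ref{reduce}. We extend inner products complex bilinearly.

If $c>0$, then $\langle u,u\rangle-1/c$ is a relation with nonzero constant term. If $c=0$, then so is
\[
\langle\cos\theta\,\partial_\theta u,\cos\theta\,\partial_\theta u\rangle+\langle\cos\theta\,d^\Sigma u+\cos\theta\,\omega_y,\ \cos\theta\,d^\Sigma u+\cos\theta\,\omega_y\rangle-n,
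\]
and it involves only derivatives of $u$. Both cases contradict Proposition \ref{key}(i).

Let $c<0$. By \eqref{gauss}, $\III=(n-1)(c+1)g$. So $c\ge-1$, with equality exactly when $f$ is totally geodesic. If $c>-1$, then $\lambda=nc$ lies in $(-n,0)$, and $B(u,u)=1/c$ contradicts Proposition \ref{key}(ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Part (a) is contained in Theorem \ref{main}. In (b), the vector $H$ is parallel by the theorem of Ruh and Vilms \cite{RV}. It is nonzero because $M^n$ is closed. By \eqref{gauss}, the shape operator of $H$ is a multiple of the identity, necessarily $|H|^2I$. Then $f+H/|H|^2$ is constant and $f$ is minimal in a sphere, as observed by Mut\=o \cite{Mu}. This contradicts (a).

For (c) and (d), pull the eigenfunctions back to a collar. An eigenmap gives the relation $\sum_iu_i^2-1$. An immersion of finite type is a constant plus $\sum_iu^i$, where the $u^i$ are vector-valued eigenfunctions with positive eigenvalues. It gives the relation $|\sum_idu^i|^2-n$. Both relations are excluded by Proposition \ref{key}(i).
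\end{proof}

From now on $E$ is the trivial line bundle. For $\nu>0$, let $X_{\lambda,\nu}$ be the two-dimensional space of solutions of \eqref{pt} on the strip $|\re\theta|<\pi/2$. The reflection $\sigma:\theta\mapsto-\theta$ acts on $X_{\lambda,\nu}$ and on $\mathcal S(\lambda)$. Define endomorphisms of $X_{\lambda,\nu}$ by
\[
DJ_{\pm\nu}=\pm J_{\pm\nu},\qquad \tilde D=\sigma D\sigma .
\]
The groups $T_s$ and $\tilde T_s=\sigma T_s\sigma$ act on $X_{\lambda,\nu}$ as $e^{i\nu sD}$ and $e^{i\nu s\tilde D}$.

\begin{lemma}\label{scatter}
Fix $\nu>0$. For $\lambda>n(n-2)/4$, both off-diagonal entries of $\tilde D$ in the basis $J_\nu,J_{-\nu}$ are nonzero. Moreover, $\tr(D\tilde D)$ is a strictly decreasing function of $\lambda$ in this range.
\end{lemma}

\begin{proof}
On the imaginary axis, \eqref{pt} is the Schr\"odinger equation with the P\"oschl--Teller potential; compare \cite[\S25]{LL}. If $\ell(\ell+1)=m$, then
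\[
J_\nu(i\tau)=e^{i\nu\tau}\,{}_2F_1\Big(-\ell,\ell+1;1-i\nu;\frac1{1+e^{2\tau}}\Big).
\]
By Gauss's connection formula, $J_\nu(i\tau)=\chi e^{i\nu\tau}+\beta e^{-i\nu\tau}+o(1)$ as $\tau\to-\infty$, for a constant $\chi$ and
\[
\beta=\frac{\Gamma(1-i\nu)\Gamma(i\nu)}{\Gamma(-\ell)\Gamma(1+\ell)}=-i\,\frac{\cos\big(\pi\sqrt{(n-1)^2/4-\lambda}\,\big)}{\sinh\pi\nu}.
\]
Here we used $(\ell+\frac12)^2=(n-1)^2/4-\lambda$. On the imaginary axis $J_{-\nu}=\overline{J_\nu}$, and constancy of the Wronskian gives $|\chi|^2=1+|\beta|^2$. Since $\beta$ is purely imaginary,
\[
\sigma=\begin{pmatrix}\beta&\bar\chi\\ \chi&-\beta\end{pmatrix},\qquad
\tilde D=\begin{pmatrix}-1-2|\beta|^2&2\beta\bar\chi\\ 2\beta\chi&1+2|\beta|^2\end{pmatrix}.
\]
Thus $\tr(D\tilde D)=-2-4|\beta|^2$. For $\lambda>n(n-2)/4$ we have $(n-1)^2/4-\lambda<1/4$. So the cosine in the formula for $\beta$ is positive and strictly increasing in $\lambda$.
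\end{proof}

\begin{proof}[Proof of Theorem \ref{indep}]
Write $M^n=\Gamma\backslash\Hy^n$. As before, we take the hypersurface $\Sigma$ connected and two-sided. The normal exponential map is a Riemannian covering $C_\infty\to M^n$, and we pull functions back to $C_\infty$.

Group the given eigenfunctions according to their distinct eigenvalues $\lambda_1,\dots,\lambda_K$. This gives $u=(u^1,\dots,u^K)$ with $u^i:M^n\to\C^{N_i}$. Suppose that $P(u)=0$, where $P$ is a nonzero polynomial of least degree. We will prove that all first partial derivatives of $P$ vanish at $u$, which contradicts the minimality of the degree.

Let $\mathcal S=\bigoplus_i\mathcal S(\lambda_i)\otimes\C^{N_i}$, and let $\mathcal G$ be the group of linear maps of $\mathcal S$ generated by the $T_s$ and the $\tilde T_s$. The set of germs on which $P$ vanishes is invariant under $\sigma$. By Lemma \ref{shift}, applied at every $y\in\Sigma$, it is also invariant under the $T_s$. Hence it is invariant under $\mathcal G$.

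Let $\nu$ be one of the numbers $\nu_j$, and set $\mathfrak g_\nu=\bigoplus_i\mathfrak{sl}(X_{\lambda_i,\nu})$. For $L=(L_1,\dots,L_K)\in\mathfrak g_\nu$, define an operator $L\Pi_\nu$ on $\mathcal S$ as follows. In the $i$-th block, it applies $L_i$ to the coefficients $v_j$ with $\nu_j=\nu$, and it annihilates all other modes.

\medskip
\noindent\textbf{Claim.} $dP_u(L\Pi_\nu u)=0$ on $C_\infty$ for every $\nu$ and every $L\in\mathfrak g_\nu$.

\medskip
Consider the subspace
\[
\mathfrak l_\nu=\{L\in\mathfrak g_\nu:\ dP_u(\Phi\,L\Pi_\nu\,\Phi^{-1}u)=0\text{ near }\Sigma\text{ for all }\Phi\in\mathcal G\}.
\]
By its definition it is invariant under conjugation by $\mathcal G$. It is therefore invariant under $\ad D$ and $\ad\tilde D$.

For $\Phi\in\mathcal G$ and real $s,t$ we have $P(\Phi T_t\tilde T_sT_{-t}\Phi^{-1}u)=0$. By the proof of Lemma \ref{germs}, the maps $T_t$ and $\tilde T_s$ are bounded on the coefficients, uniformly in $j$, $s$ and $t$. We may therefore differentiate termwise at $s=0$. At every point near $\Sigma$ we obtain
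\[
\sum_\nu\nu\;dP_u\big(\Phi\,e^{i\nu tD}\tilde De^{-i\nu tD}\,\Pi_\nu\,\Phi^{-1}u\big)=0\qquad(t\in\R),
\]
where the sum runs over the distinct values of the $\nu_j$. This is an absolutely convergent trigonometric series in $t$, with frequencies $0$ and $\pm2\nu$. So the coefficient of $e^{2i\nu t}$ vanishes. This says that $\mathfrak l_\nu$ contains the element whose $i$-th component is the strictly upper triangular part of $\tilde D$ on $X_{\lambda_i,\nu}$. By Lemma \ref{scatter}, all components of this element are nonzero.

The same lemma shows that $D$ and $\tilde D$ generate each $\mathfrak{sl}(X_{\lambda_i,\nu})$. So the summands of $\mathfrak g_\nu$ are irreducible under $\ad D$ and $\ad\tilde D$. They are pairwise nonisomorphic, because $\tr(\ad D\,\ad\tilde D)=4\tr(D\tilde D)$ takes different values on them. Hence every invariant subspace is a sum of summands, and $\mathfrak l_\nu=\mathfrak g_\nu$. Taking $\Phi$ to be the identity proves the Claim near $\Sigma$. Analyticity in $r$ extends it to $C_\infty$.

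\medskip
Now fix $o\in\Hy^n$ and an index $i$. Let $\xi\in\C^{N_i}$ be the gradient of $P$ at $u(o)$ with respect to the $i$-th block of variables. Then $\psi=\xi\cdot u^i$ is an eigenfunction on $M^n$. By linear independence, it is enough to prove that $\psi=0$.

Write $\psi=\cos^w\theta\sum_jv_j\varphi_j$ on $C_\infty$, and let $\psi^{\rm exc}$ be the finite sum over the exceptional indices. The indicial equation of \eqref{radial} at $\theta=\pm\pi/2$ is \eqref{ind}, and $\lambda_i>0$. Therefore
\begin{equation}\label{exc}
\psi^{\rm exc}\to0\quad\text{uniformly as }|r|\to\infty .
\end{equation}

Let $\mathcal H\subset\Hy^n$ be a hyperplane lifting $\Sigma$. Each translate $\gamma\mathcal H$, $\gamma\in\Gamma$, determines a covering $\Hy^n\to C_\infty$ over $M^n$. Under this covering $o$ goes to a point $(\theta_o,y)$, whose coordinate $r$ is the signed distance from $o$ to $\gamma\mathcal H$. For $\nu>0$, put
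\[
\psi_\nu=\sum_{\nu_j=\nu}\varphi_j(y)\,v_j\in X_{\lambda_i,\nu}.
\]
The Claim gives $(L\psi_\nu)(\theta_o)=0$ for all $L\in\mathfrak{sl}(X_{\lambda_i,\nu})$. If $\psi_\nu$ were nonzero, the functions $L\psi_\nu$ would fill $X_{\lambda_i,\nu}$, and every solution of \eqref{pt} would vanish at $\theta_o$. This is false, so $\psi_\nu=0$ for all $\nu$. Consequently,
\begin{equation}\label{perp}
\psi=\psi^{\rm exc}\quad\text{along the geodesic through $o$ perpendicular to }\gamma\mathcal H .
\end{equation}

Finally, let $\zeta$ be an ideal point lying on the boundary of no translate of $\mathcal H$. Such points are dense. Since $M^n$ has finite volume, the limit set of $\Gamma$ is the whole ideal boundary. So there are $\gamma_k\in\Gamma$ with $\gamma_kx_0\to\zeta$, for a fixed $x_0\in\mathcal H$. By the choice of $\zeta$, no hyperplane occurs infinitely often among the $\gamma_k\mathcal H$. The translates of $\mathcal H$ form a locally finite family, because $\Sigma$ is closed. Hence the distance from $o$ to $\gamma_k\mathcal H$ tends to infinity, and the visual diameter of $\gamma_k\mathcal H$ from $o$ tends to zero. The perpendiculars from $o$ to these hyperplanes therefore converge to the geodesic from $o$ to $\zeta$.

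By \eqref{exc} and \eqref{perp}, $\psi$ vanishes along this geodesic. Since the points $\zeta$ are dense, $\psi=0$. This completes the proof.
\end{proof}

\begin{remark}\label{limits}
The dimension of the target enters Theorem \ref{main} only through the discreteness of the spectrum of $E$ on $\Sigma$. Discreteness cannot be dropped from Lemma \ref{shift}, since the minimal immersions of $\Hy^n$ into Hilbert spheres given by spherical unitary representations are equivariant under all lattices. For this reason our argument says nothing about small open subsets of $\Hy^n$, or about closed hyperbolic manifolds without a closed totally geodesic hypersurface. It also does not cover hyperbolic targets with unbounded holonomy, for which the Laplacian of $E$ need not be self-adjoint.
\end{remark}

We expect the hypersurface to be unnecessary. The following statement, which we have proved for $n=2$ and for the manifolds of Corollary \ref{cor}, would be the natural extension of Theorem \ref{indep}.

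\begin{conjecture}
On every closed hyperbolic manifold $M^n$, linearly independent eigenfunctions with eigenvalues greater than $n(n-2)/4$ are algebraically independent.
\end{conjecture}

\end{document}
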